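\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,url}
\usepackage[inner=3cm,outer=3cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand\Fq{\mathbb{F}_q}
\newcommand\bG{\mathbf{G}}
\newcommand\bH{\mathbf{H}}
\newcommand\bK{\mathbf{K}}
\newcommand\bT{\mathbf{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\eps{\varepsilon}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGamL}{P\Gamma L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sw}{Sw}

\title{Monodromy groups of Lie type in the defining characteristic}
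\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which primitive permutation groups are monodromy groups of covers of curves of small genus in characteristic $p$? In contrast to characteristic $0$, classical groups of unbounded dimension over fields of characteristic $p$ do occur. Let $T$ be such a group, of dimension at least $150$, and consider an indecomposable cover of degree $n$ and genus at most $n^{1/3}$ whose monodromy group has socle $T^t$. We prove that $t\leq 2$ and that the action is on a short list; in particular, subspaces occur only in dimension or codimension at most $2$. This bound is attained in genus $0$. The proof rests on a replacement for Hurwitz's bound, with the best possible leading exponent, for curves on which $T$ acts. We also show that $G_2(q)$ (for $q>2$) and ${}^3D_4(q)$ are monodromy groups of rational functions in their own characteristic.
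\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$. A \textit{cover} is a finite separable morphism $f\colon X\to Y$ of smooth connected projective curves over $k$. Its \textit{genus} is the genus $g(X)$ of $X$, so the covers of genus $0$ are the separable rational functions. Its \textit{monodromy group} is the Galois group of its Galois closure, viewed as a permutation group of degree $\deg f$. This group is primitive precisely when $f$ is \textit{indecomposable}, that is, not a composite of covers of smaller degree.

Over the complex numbers, the indecomposable covers of fixed genus and large degree are well understood. Frohardt and Magaard \cite{FM} completed the proof of the conjecture of Guralnick and Thompson \cite{GT} that only finitely many groups of Lie type arise as composition factors. Neftin and Zieve \cite{NZ} completed the determination of the permutation groups; in particular, an alternating or symmetric group can act only on points or on pairs.

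Guralnick \cite{Gur} posed the problem of describing the monodromy groups of covers of fixed genus in characteristic $p$. His conjecture and main theorem \cite[Conjecture 1.6, Theorem 1.5]{Gur} restrict the groups of Lie type in characteristics other than $p$; see also \cite[\S4]{BurSurvey}. They place no restriction on groups in characteristic $p$, because Abhyankar had realised classical groups of arbitrarily large dimension, acting on $1$-spaces, by rational functions (see \cite{Abh94,Abh96,HOPS}). Two questions remain in the defining characteristic: which other actions of classical groups are possible, and which exceptional groups occur? In this paper, we prove the counterpart for classical groups of the theorem on points and pairs, and we realise two further exceptional families.

By a \textit{classical group with parameters $(d,q)$} we mean a finite simple classical group whose natural module $M$ has dimension $d$ over $\Fq$, where $q$ is a power of $p$. Thus $q$ is a square in the unitary case. Odd-dimensional orthogonal groups in characteristic $2$ are regarded as symplectic.

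\begin{thm}
\label{thm:main}
Let $T$ be a classical group with parameters $(d,q)$ where $d\geq 150$. Let $f$ be an indecomposable cover of degree $n$ and genus $g$ whose monodromy group $G$ has socle $T^t$. Either $G$ acts on $\Delta^t$, in product action if $t>1$, where $(T,\Delta,t)$ is listed in Table~$\ref{tab:actions}$, or
$$ g>\frac{n}{2t^3d^2q^{3d/2+16}}\geq n^{1/3}. $$
\end{thm}

\begin{table}[!ht]
\renewcommand{\baselinestretch}{1.1}\selectfont
\centering
\begin{tabular}{ l l l }
\hline
$T$ & Members of the $T$-orbit $\Delta$ & $t$ \\
\hline
any & subspaces of $M$ of dimension or codimension $1$ & $1,2$ \\
$\Sp_d(q)$, $q$ even & quadratic forms polarising to the symplectic form & $1,2$ \\
any & subspaces of $M$ of dimension or codimension $2$ & $1$ \\
$\PSL_d(q)$ & pairs consisting of a $1$-space and a hyperplane & $1$ \\
\hline
\end{tabular}
\caption{Possible actions in small genus}
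\label{tab:actions}
\end{table}

In the last row of Table~\ref{tab:actions}, primitivity forces $G\not\leq\PGamL_d(q)$. We do not claim that every entry of the table occurs. In particular, we leave open the last row, and the third row when $T$ is not linear. However, the third row cannot be omitted, by the first part of our next result.

\begin{thm}
\label{thm:zero}
Let $q$ be a power of $p$. Each of the following is the socle of the monodromy group of an indecomposable rational function over $k$.
\begin{enumerate}
\item $\PSL_d(q)$ acting on $2$-spaces, where $d\geq 6$.
\item $G_2(q)$ of degree $(q^6-1)/(q-1)$, where $q>2$.
\item ${}^3D_4(q)$ of degree $(q+1)(q^8+q^4+1)$.
\end{enumerate}
\end{thm}

The Suzuki groups and the small Ree groups are known to occur in genus $0$, by way of their Deligne--Lusztig curves. Additive polynomials in several parameters with Galois groups $G_2(q)$ and ${}^3D_4(q)$ were found by Malle \cite{Mal} and by Albert and Maier \cite{AM}, but we know of no earlier realisation of these families in genus $0$.

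Together with Abhyankar's realisation of the action on $1$-spaces \cite{Abh94}, which we recover in Lemma~\ref{lemma:trinomial}, these theorems give a complete answer for the projective groups of large dimension.

\begin{cor}
Let $d\geq 150$ and let $\Omega$ be a $\PSL_d(q)$-set. Some group $G$ with $\PSL_d(q)\leq G\leq\PGamL_d(q)$, acting on $\Omega$, is the monodromy group of an indecomposable rational function over $k$ if and only if $\Omega$ is the set of subspaces of dimension $1$, $2$, $d-2$ or $d-1$.
\end{cor}

To prove Theorem~\ref{thm:main}, we work with regular orbits and bases. Fawcett, M\"uller, O'Brien and Wilson \cite{FMOW} measure the obstruction to regular orbits by summing the numbers of fixed points of non-trivial elements, and they control this sum through generation by conjugates. We apply a similar fixed point sum to ramification groups, where it appears as a term of the Riemann--Hurwitz formula. This bounds the genus of the Galois closure from below. We then use the conjugates of a root element to build a base in which each point has a short orbit under the stabiliser of its predecessors. This bounds the same genus from above in terms of $g$. The use of fixed points to compare genera of wild covers is due to Guralnick \cite{Gur}, and our use of Castelnuovo's inequality in the second step follows Neftin and Zieve \cite{NZ}.

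The lower bound is of interest in its own right. Hurwitz's inequality $|T|\leq 42(2g(Z)-2)$ fails in characteristic $p$, and the general substitutes, such as that of Stichtenoth \cite{Sti73}, bound $g(Z)$ below only by a fixed root of $|T|$. The following gives $|T|^{1-O(1/d)}$.

\begin{thm}
\label{thm:hurwitz}
Let $T$ be a classical group with parameters $(d,q)$ where $d\geq 7$.
\begin{enumerate}
\item If $T$ acts faithfully on a curve $Z$ over $k$, then $2g(Z)-2\geq q^{-3d/2-12}\,|T|$.
\item If $T=\PSL_d(q)$, then there is such a curve with $2g(Z)-2\leq q^{-3d/2+6}\,|T|$.
\end{enumerate}
\end{thm}

In \S\ref{s:prelim} we fix notation and state the facts that we need about curves and classical groups. In \S\ref{s:bounds} we prove three bounds that hold for every finite group, and in \S\ref{s:inertia} we treat the large inertia groups of classical groups. Theorems~\ref{thm:zero}, \ref{thm:hurwitz} and~\ref{thm:main} are proved in \S\ref{s:zero}, \S\ref{s:hurwitz} and \S\ref{s:main}, respectively.

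\section{Preliminaries}
\label{s:prelim}

Let a finite group $G$ act faithfully on a smooth connected projective curve $Z$ over $k$. Let $Y:=Z/G$, and define
$$ \mu:=(2g(Z)-2)/|G|. $$
For $y\in Y$, let $I=I_0\geq I_1\geq\cdots$ be the ramification groups at a point above $y$; we write $I_{y,i}$ when $y$ varies. Then $I=P{:}C$, where $P=I_1$ is a $p$-group and $C$ is cyclic of order $m$ prime to $p$. We keep this notation throughout, and call $I$ \textit{wild} if $P\neq 1$. For $j\geq 1$, the group $I_j/I_{j+1}$ embeds in $(k,+)$ so that a generator of $C$ acts as multiplication by $\zeta^j$, where $\zeta\in k^*$ has order $m$ (see \cite[Chap.~IV, \S2]{Ser}).

Let $\Delta$ be a transitive $G$-set of size $N$ with point stabiliser $H$, and let $o(K)$ be the number of orbits of $K\leq G$ on $\Delta$. By \cite[Chap.~VI, \S3]{Ser}, the Riemann--Hurwitz formula reads
\begin{equation}
\label{eqn:RH}
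2g(Z/H)-2=N(2g(Y)-2)+\sum_{y\in Y}\sum_{i\geq 0}\frac{N-o(I_{y,i})}{[I_{y,0}:I_{y,i}]}.
\end{equation}
The case $H=1$ gives
\begin{equation}
\label{eqn:mu}
\mu=2g(Y)-2+\sum_{y\in Y}\Bigl(1-\frac{1}{|I_{y,0}|}+\sigma_y\Bigr),\qquad\text{where}\quad \sigma_y:=\sum_{i\geq 1}\frac{|I_{y,i}|-1}{|I_{y,0}|}.
\end{equation}
For a $\mathbb{C}I$-module $V$, the Swan conductor $\Sw(V):=\sum_{i\geq 1}\dim(V/C_V(I_i))/[I:I_i]$ is an integer by Artin's theorem \cite[Chap.~VI, \S2]{Ser}.

If $A,B\leq G$, then Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti} states that
\begin{equation}
\label{eqn:cast}
g(Z/(A\cap B))\leq a\,g(Z/A)+b\,g(Z/B)+(a-1)(b-1),
\end{equation}
where $a:=[A:A\cap B]$ and $b:=[B:A\cap B]$.

We recognise curves of genus $0$ by the following observation.

\begin{lemma}
\label{lemma:inject}
Let $\cX$ be a non-empty smooth variety whose components all have dimension $r$. Suppose that $\cX$ has an injective morphism to an irreducible rational variety of dimension $r$. Then $\cX$ is irreducible, and every curve whose function field embeds in $k(\cX)$ has genus $0$.
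\end{lemma}

\begin{proof}
The components are disjoint, and the image of each contains a dense open set, so there is only one. The morphism is then purely inseparable, so $k(\cX)$ lies in a purely transcendental extension of $k$. Now apply L\"uroth's theorem.
\end{proof}

Let $T$ be a classical group with parameters $(d,q)$ where $d\geq 9$. From \cite[Table 5.1.A]{KL} we obtain
\begin{equation}
\label{eqn:orders}
q^{d(d-1)/2-3}\leq|T|\leq q^{d^2-1}\qquad\text{and}\qquad |\Out(T)|\leq q^2.
\end{equation}
A faithful primitive action of an almost simple group with socle $T$ on a set $\Delta$ is a \textit{subspace action} if, for some $r\leq d/2$, the set $\Delta$ is a $T$-orbit of one of the following (see \cite[\S3]{HLM}):
\begin{enumerate}
\item[(S1)] subspaces of dimension or codimension $r$ if $T$ is linear, and otherwise $r$-spaces that are totally singular, non-degenerate, or non-singular with $r=1$;
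\item[(S2)] pairs $\{U,W\}$ of subspaces of distinct dimensions $r$ and $d-r$ with $U<W$ or $M=U\oplus W$, where $T$ is linear;
\item[(S3)] quadratic forms polarising to the symplectic form, where $T=\Sp_d(q)$ and $p=2$.
\end{enumerate}
The orders of the stabilisers \cite[\S\S4.1, 4.8]{KL} show that in these cases $|\Delta|$ is at least
\begin{equation}
\label{eqn:degrees}
q^{r(2d-3r-1)/2-4},\qquad q^{r(2d-3r)},\qquad q^{d-2},
\end{equation}
respectively. Every other faithful primitive action has a base of size at most $4$ by a theorem of Burness \cite{Bur}, and hence has degree at least $|T|^{1/4}$.

\section{Three general bounds}
\label{s:bounds}

Let $G$, $Z$ and $\mu$ be as in \S\ref{s:prelim}. If $K\leq G$ and $C_\Delta(x)$ is the set of fixed points of $x$ on $\Delta$, then
$$ o(K)-\frac{N}{|K|}=\frac{1}{|K|}\sum_{1\neq x\in K}|C_\Delta(x)|\geq 0, $$
with equality precisely when every orbit of $K$ is regular. This resembles the sum in \cite[Lemma 3.2]{FMOW}. It bounds $\mu$ when an inertia group is too large to have regular orbits.

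\begin{lemma}
\label{lemma:large}
If $\Delta$ is a transitive $G$-set of size $N$, then every inertia group $I$ satisfies
$$ N\mu\geq o(I)-2+\frac{o(P)}{m}-\frac{2N}{|I|}. $$
\end{lemma}

\begin{proof}
Subtracting (\ref{eqn:RH}) from $N$ times (\ref{eqn:mu}) yields
$$ N\mu=2g(Z/H)-2+\sum_{y\in Y}\sum_{i\geq 0}\frac{o(I_{y,i})-N/|I_{y,i}|}{[I_{y,0}:I_{y,i}]}. $$
Every summand is non-negative, as is $g(Z/H)$. Retain only the summands for $I_0$ and $I_1$.
\end{proof}

When the inertia groups are small, we use instead that $\mu$ has a small denominator. The division into cases below goes back to Stichtenoth \cite{Sti73}.

\begin{lemma}
\label{lemma:small}
If $0<\mu<1/42$, then $\mu\geq\frac15|I|^{-3/2}$ for some wild inertia group $I$.
\end{lemma}

\begin{proof}
A branch point contributes either $1/2$ or at least $2/3$ to (\ref{eqn:mu}), so $g(Y)=0$. By Hurwitz's argument for tame covers, there is a wild inertia group $I$, say above $y$. Its contribution is $1+\tau$, where $\tau:=\sigma_y-1/|I|$ is a non-negative integer multiple of $1/|I|$.

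If there are at least two other branch points, then together they contribute $1$ or at least $7/6$. The latter is impossible, so $\mu=\tau\geq 1/|I|$. If there is one other branch point and its inertia group $I'$ is wild, then $\mu=\tau+\tau'$ in the obvious notation, and we may assume that $\tau>0$. Again $\mu\geq 1/|I|$.

Otherwise $\mu=\tau-1/e$, where $e$ is the order of the other inertia group, or $e=1$ if there is none. Thus $|I|\tau\geq 1$ and $\mu\geq 1/(e|I|)$. If $e\geq 2/\tau$, then $\mu\geq\tau/2\geq 1/(2|I|)$, so assume that $e<2/\tau$. Let $j$ be maximal with $I_j\neq 1$. Multiplication by $\zeta^j$ has order at least $m/j$ and is semiregular on $I_j\setminus\{1\}$, so
$$ |I|\sigma_y\geq j(|I_j|-1)\geq m. $$
Also $|I|\sigma_y\geq|P|-1$. Since $|I|\sigma_y=|I|\tau+1$, we obtain $m\leq 2|I|\tau$ and $|P|\leq 3|I|\tau$. Multiplying these gives $\tau\geq(6|I|)^{-1/2}$. Hence $e<5|I|^{1/2}$, as required.
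\end{proof}

Our third bound passes from a cover to its Galois closure along a base.

\begin{lemma}
\label{lemma:base}
Let $G$ act faithfully and primitively on a set $\Omega$ of size $n$. Let $\omega\in\Omega$ and $g:=g(Z/G_\omega)$. If $G_\omega$ has an orbit of length $s$ on $\Omega\setminus\{\omega\}$, then
$$ g+s>\frac{n\mu}{2\log_2|G|}. $$
\end{lemma}

\begin{proof}
The orbit defines a $G$-invariant digraph on $\Omega$ of out-valency $s$, which is strongly connected by primitivity. Let $K_0:=G_\omega$. If $1\neq K_i\leq G_\omega$, then some arc leads from a point fixed by $K_i$ to a point $\omega'$ moved by $K_i$. Let $K_{i+1}:=K_i\cap G_{\omega'}$, so that $2\leq[K_i:K_{i+1}]\leq s$. This process reaches $K_\ell=1$ where $\ell+1\leq\log_2|G|$.

Let $\gamma_i:=g(Z/K_i)/[G:K_i]$. Apply (\ref{eqn:cast}) to $K_i$ and $G_{\omega'}$, and divide by $[G:K_{i+1}]=n[G_{\omega'}:K_{i+1}]$. This gives $\gamma_{i+1}\leq\gamma_i+(g+s)/n$. Since $\gamma_0=g/n$, we conclude that $\mu/2<\gamma_\ell\leq(\ell+1)(g+s)/n$.
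\end{proof}

\section{Large inertia groups}
\label{s:inertia}

Lemma~\ref{lemma:large} applies at once to a large inertia group with three or more orbits. In this section we also deal with those having just two orbits on $1$-spaces; these are responsible for the exponent $3d/2$. We refer to $1$-spaces as \textit{points}, and write $N_a:=(q^a-1)/(q-1)$.

\begin{lemma}
\label{lemma:inertia}
Let $G$ be a classical group with parameters $(d,q)$ where $d\geq 7$, acting faithfully on $Z$. If some wild inertia group $I$ has order greater than $q^{d+6}$, then $\mu\geq q^{-3d/2-2}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of all points of $M$ if $G$ is linear, and the set of singular points otherwise. Then $G$ is transitive on $\Delta$, and $N:=|\Delta|<2q^{d-1}$, so $2N/|I|<1/(2q^2)$. If $o(I)\geq 3$, then $N\mu\geq 1/2$ by Lemma~\ref{lemma:large}, which suffices. Assume therefore that $o(I)\leq 2$.

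By the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}, the normaliser of $P$ lies in a proper parabolic subgroup. Thus $I$ stabilises a subspace $U$ of dimension $a$ where $0<a<d$, and $U$ is totally singular unless $G$ is linear. Hence $o(I)=2$, one orbit being the set of points of $U$, and Lemma~\ref{lemma:large} gives
\begin{equation}
\label{eqn:two}
N\mu\geq o(P)/m-2N/|I|.
\end{equation}
Since $P$ is normal in $I$ and fixes a point of $U$, it fixes them all, so $C$ is transitive on them. In the quasisimple classical group acting on $M$, lift $P$ to a $p$-subgroup and a generator of $C$ to a $p'$-element $c$.

Suppose that $G$ is not linear. There are singular points outside $U^\perp$, so all of those in $U^\perp$ lie in $U$. Thus $\dim(U^\perp/U)\leq 2$. Now $c^{N_a}$ is a scalar on $U$, and so also on $M/U^\perp$. Its eigenvalues therefore lie in $\mathbb{F}_{q^2}$, whence $m\leq q^2N_a\leq q^2o(P)$. By (\ref{eqn:two}), $\mu\geq 1/(2q^2N)\geq q^{-d-3}$, which suffices.

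Now let $G$ be linear, and let $b:=d-a$. Then $I$ is transitive on the points of $M/U$. As above, $P$ acts trivially and $c$ acts irreducibly on both $U$ and $M/U$. Hence $o(P)\geq q^{\max(a,b)-1}$, and $m$ divides the least common multiple of $q^a-1$ and $q^b-1$. If $o(P)|P|\geq 4N$, then (\ref{eqn:two}) gives
$$ \mu\geq\frac{o(P)}{2mN}\geq\frac{q^{d/2-1}}{2q^d\cdot 2q^{d-1}}\geq q^{-3d/2-2}. $$

It remains to exclude $o(P)|P|<4N$, in which case $|P|<8q^{\min(a,b)}$. If $a=b$, then $m<q^a$, so $|I|<8q^d$, a contradiction. Let $a\neq b$ and $h:=\gcd(a,b)$, so that $2\min(a,b)+h\leq d$. Choose $1\neq u\in P$, and let $c_0$ generate the centraliser of $u$ in $\langle c\rangle$, which has index less than $|P|$. Then $u-1$ induces a non-zero $\langle c_0\rangle$-homomorphism $M/U\to U$. The minimal polynomials of $c_0$ on $U$ and on $M/U$ are irreducible, of degrees dividing $a$ and $b$ respectively, so they are equal and $c_0^{q^h-1}=1$. Thus $m<q^h|P|$, and $|I|<64q^d\leq q^{d+6}$, again a contradiction.
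\end{proof}

\section{Proof of Theorem \ref{thm:zero}}
\label{s:zero}

Part (1) follows from the next lemma with $a=1$. The trinomials that we use, and their Galois groups, are due to Abhyankar \cite{Abh94}; what we add is the genus of the action on $2$-spaces.

\begin{lemma}
\label{lemma:trinomial}
Let $d\geq 6$, let $0<a<d$ with $\gcd(a,d)=1$, and let $N:=N_d$. The monodromy group $G$ of
$$ f(x):=x^N/(1+x)^{N-N_a} $$
satisfies $\PSL_d(q)\leq G\leq\PGL_d(q)$ and acts on points. If $Z$ is the Galois closure of $f$ and $H\leq G$ is the stabiliser of a $2$-space, then $g(Z/H)=0$.
\end{lemma}

\begin{proof}
For $(\alpha,\beta)\in B:=k\times k^*$, the roots of $L(y):=y^{q^d}+\alpha y^{q^a}+\beta y$ form a $d$-dimensional $\Fq$-space. Let $\cX\to B$ be the finite \'etale cover whose fibres are the sets of $2$-dimensional subspaces $W$ of these spaces. Map $\cX$ to $k^2$ by sending $(\alpha,\beta,W)$ to the coefficients of $y^q$ and $y$ in the additive polynomial $\prod_{w\in W}(y-w)$.

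This morphism is injective. Indeed, its value determines $W$. If $w,zw$ is a basis of $W$, then the linear equations $L(w)=L(zw)=0$ determine $(\alpha,\beta)$ unless $z^{q^a}=z$. In that case they imply $z^{q^d}=z$, so $z\in\Fq$, which is absurd. Thus Lemma~\ref{lemma:inject} applies to $\cX$.

Let $G$ be the image in $\PGL_d(q)$ of the Galois group of $L$ over $k(\alpha,\beta)$. Since $\cX$ is irreducible, $G$ is transitive on $2$-spaces. For $d\geq 6$, such a group is $2$-transitive on points \cite{Kan}, and therefore contains $\PSL_d(q)$ \cite{CK}.

For a non-zero root $y$ of $L$, let $x:=\alpha y^{q^a-q^d}$, so that $1+x=-\beta y^{1-q^d}$. Then $f(x)=J$, where $J:=\alpha^N/(-\beta)^{N-N_a}$. Since $N$ and $N-N_a$ are coprime, $x$ and $y^{q-1}$ are rational functions of each other over $k(\alpha,\beta)$. The roots of $f(x)=J$ therefore correspond to the points of the root space of $L$. By the same coprimality, $k(\alpha,\beta)$ is purely transcendental over $k(J)$. Hence $G$ is the monodromy group of $f$, and $k(Z/H)$ embeds in $k(\cX)$, so $g(Z/H)=0$.
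\end{proof}

For the exceptional groups we restrict the Lang map to a subvariety. This standard source of Galois covers, which goes back to Nori, also underlies \cite{Mal,AM}. Let $\bG$ be a simple algebraic group over $k$ with a Frobenius morphism $F$ such that $S:=\bG^F$ is a simple exceptional group. Let $\cV$ be a homogeneous $\bG$-variety with a compatible Frobenius morphism. Suppose that $S$ is transitive on $\cV^F$, and that the stabiliser $S_0$ of $x_0\in\cV^F$ lies in a proper parabolic subgroup of $S$. For a closed connected subgroup $\bH$ of $\bG$, not necessarily $F$-stable, define
$$ \cZ:=\{\gamma\in\bG:\gamma^{-1}F(\gamma)\in\bH\},\qquad \cX:=\{(x,h)\in\cV\times\bH: hF(x)=x\}. $$

\begin{lemma}
\label{lemma:lang}
The projection $\cX\to\bH$ is finite and \'etale, and $\cX\cong S_0\backslash\cZ$. If $\cX$ is irreducible, then so is $\cZ$.
\end{lemma}

\begin{proof}
By Lang's theorem, $\cZ\to\bH$ is a finite \'etale $S$-torsor under left multiplication. The projection $\cX\to\bH$ is \'etale because $F$ has zero differential. If $(x,h)\in\cX$ and $\gamma^{-1}F(\gamma)=h$, then $\gamma x\in\cV^F$. Hence $\gamma\mapsto(\gamma^{-1}x_0,\gamma^{-1}F(\gamma))$ induces a bijection $S_0\backslash\cZ\to\cX$, which is an isomorphism since both sides are \'etale over $\bH$.

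If $\cX$ is irreducible and $\Gamma$ is the stabiliser in $S$ of a component of $\cZ$, then $S=S_0\Gamma$. By \cite{HLS}, no simple exceptional group is a product of two proper subgroups one of which is parabolic. Thus $\Gamma=S$.
\end{proof}

The next construction is modelled on Abhyankar's equations for orthogonal groups \cite{Abh96}.

\begin{lemma}
\label{lemma:G2}
Theorem~$\ref{thm:zero}(2)$ holds.
\end{lemma}

\begin{proof}
Let $V$ be the $7$-dimensional space of split octonions of trace $0$ over $k$, with norm $Q$, associated bilinear form $(\ ,\ )$, and the Frobenius map $F$ raising coordinates to the $q$th power. Let $\bG:=G_2(k)$, and let $\cV$ be the variety of non-zero singular vectors. We recall the following from \cite[\S4.3]{Wil}. The group $S=G_2(q)$ is transitive on $\cV^F$, and the stabiliser $H$ of $\langle x_0\rangle$ is a maximal parabolic subgroup of index $(q^6-1)/(q-1)$. Call a $2$-space on which multiplication vanishes a \textit{line}. The incident point--line pairs form the flag variety of $\bG$, and if $\langle v,v'\rangle$ is a line, then the maps
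$$ u_c\colon x\mapsto x+c(x,v)v'-c(x,v')v\qquad(c\in k) $$
form a long root subgroup $\bH$ of $\bG$.

We first choose $v$. The flags $(\pi,\ell)$ with $\pi\neq F(\pi)<\ell\neq F(\ell)$ form the Deligne--Lusztig variety of a Coxeter element, which is irreducible \cite[Proposition 4.8]{Lus}. The span of the points $\pi$ that occur is stable under $F$ and $S$, and has dimension at least $3$. It therefore meets $\cV^F$, so contains $\cV^F$ and equals $V$. There are finitely many $F$-stable hyperplanes, so by irreducibility some $\pi=\langle v\rangle$ lies in none of them. The same is then true of $v':=F(v)$. Define $\bH$ using the line $\langle v,v'\rangle$.

Let $E:=\{z\in V:z-F(z)\in\langle v'\rangle\}$, a $1$-dimensional closed subgroup of $V$. We claim that $E$ is connected, and so isomorphic to $(k,+)$. The map $z\mapsto z-F(z)$ identifies $E^\circ/(E^\circ\cap V^F)$ with $\langle v'\rangle$, and $E^\circ\cap V^F$ is an $\Fq$-subspace. If $E\neq E^\circ$, then some non-zero linear form $\psi$ defined over $\Fq$ vanishes on this subspace. There is then a polynomial $\theta$ such that $\psi(z)=\theta(c)$ whenever $z\in E^\circ$ and $z-F(z)=cv'$. Hence $\theta(c)-\theta(c)^q=c\psi(v')$ for all $c$. Since $\psi(v')\neq 0$, comparing degrees gives a contradiction, proving the claim.

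Let $(x,u_c)\in\cX$, so that
\begin{equation}
\label{eqn:G2}
x-F(x)=c(x,v)v'-c(x,v')v.
\end{equation}
Then $(x,v)^q=(F(x),v')=(x,v')$. If $(x,v)=0$, then $F(x)=x$, and $x^\perp$ is an $F$-stable hyperplane containing $v$. Thus $(x,v)\neq 0$. By (\ref{eqn:G2}), the vector $z:=x+c(x,v')v$ lies in $E$. It determines $x$ as the only singular vector in $z+\langle v\rangle$, since $Q(x+\lambda v)=\lambda(x,v)$. In turn $x$ determines $c$ by (\ref{eqn:G2}).

We have found an injective morphism $\cX\to E$. By Lemmas~\ref{lemma:inject} and~\ref{lemma:lang}, $\cZ$ is an irreducible curve, and its smooth projective model $Z$ has $g(Z/S_0)=0$. Since $S_0\leq H$, the cover $Z/H\to Z/S$ has genus $0$ and monodromy group $S$.
\end{proof}

For the rest of this section, let $\bG$ be adjoint of type $D_4$ with $S={}^3D_4(q)$. Let $\cV$ be the rational $9$-dimensional variety of totally singular $2$-spaces of an $8$-dimensional orthogonal space. It corresponds to the central node of the Dynkin diagram, so $F$ acts on it, and $S_0$ is a maximal parabolic subgroup of index $(q+1)(q^8+q^4+1)$.

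Let $\bT$ be an $F$-stable maximal torus with $|\bT^F|=q^4-q^2+1$ (see \cite{Kle}). Then $F$ permutes the root subgroups by an isometry $\phi$ with characteristic polynomial $X^4-X^2+1$, which has two orbits of length $12$ on the roots. For a root $\beta$, let $\beta_i:=\phi^i(\beta)$. From $\beta_i+\beta_{i+4}=\beta_{i+2}$ and $\phi^6=-1$ we obtain
$$ (\beta_0,\beta_2)=1,\qquad(\beta_0,\beta_3)=0,\qquad(\beta_0,\beta_5)=-(\beta_0,\beta_1). $$
Now $(\beta_0,\beta_1)\neq 0$, as $D_4$ has no subsystem $A_2A_2$. The sum of $(\beta,\phi(\beta))$ over all roots is a multiple of the trace of $\phi$, which is $0$. Hence $(\beta_0,\beta_1)$ equals $1$ on one orbit and $-1$ on the other.

Choose $\beta$ in the first orbit. The Gram matrix of $\beta_0,\ldots,\beta_3$ has determinant $4$, so they form a basis of the root lattice. Applying an automorphism of the root system, we may therefore assume that
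$$ (\beta_0,\ldots,\beta_4)=(\eps_1+\eps_2,\ \eps_1+\eps_3,\ \eps_1+\eps_4,\ \eps_1-\eps_2,\ \eps_4-\eps_2). $$
Let $U_i$ be the root subgroup of $\beta_i$. Then $\bK:=\bT U_0U_1U_2U_3$ and $\bH:=\bK U_4$ are connected soluble groups of dimensions $8$ and $9$, and $F(\bK)\leq\bH$.

Write $\eps_{-i}:=-\eps_i$, and take a basis $v_{\pm1},\ldots,v_{\pm4}$ of the orthogonal space, with $v_i$ of weight $\eps_i$, in which the quadratic form is $\sum_{i=1}^4z_iz_{-i}$. Given $W\in\cV$, we regard the coordinates $z_i$ as linear forms on $W$, so that $\sum z_iz_{-i}=0$. The root subgroup of $\eps_a+\eps_b$ acts by $z_a\mapsto z_a+cz_{-b}$ and $z_b\mapsto z_b-cz_{-a}$. Let $O\subset\cV$ be the open set where the Pl\"ucker coordinates
$$ z_{-1}\wedge z_{-4},\quad z_{-1}\wedge z_{-3},\quad z_{-3}\wedge z_{-4},\quad z_{-1}\wedge z_2,\quad z_{-1}\wedge z_3 $$
are all non-zero.

\begin{lemma}
\label{lemma:orbit}
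The set $O$ is a regular orbit of $\bH$, and it contains $\cV^F$.
\end{lemma}

\begin{proof}
The groups $U_0,\ldots,U_4$ fix $z_{-1},z_{-3},z_{-4}$ and alter $z_2,z_3$ by multiples of $z_{-1}$, so $O$ is $\bH$-stable. Let $W\in O$. A unique element of $U_0U_1U_2U_3$ makes $z_2,z_3,z_4,z_{-2}$ multiples of $z_{-4}$. This condition is preserved by $U_4$, a unique element of which then makes $z_{-2}=0$. The subspaces so obtained are given by
$$ z_{-3}=c_1z_{-1}+c_2z_{-4},\qquad z_3=c_3z_{-4},\qquad z_2=c_4z_{-4} $$
with $c_i\in k^*$, since $\sum z_iz_{-i}=0$ forces $z_4=-c_2c_3z_{-4}$ and $z_1=-c_1c_3z_{-4}$. The torus $\bT$ acts on $c_1,\ldots,c_4$ with weights $\eps_1-\eps_3$, $\eps_4-\eps_3$, $\eps_3+\eps_4$, $\eps_2+\eps_4$. These form a basis of the root lattice, which is the character group of $\bT$. The first assertion follows.

Let $W\in\cV^F$, and let $\Sigma$ be the set of roots $\eps_a+\eps_b$ with $z_a\wedge z_b\neq 0$. The fixed points of $\bT$ on $\cV$ are the spaces $\langle v_a,v_b\rangle$ for the roots $\eps_a+\eps_b$. Since each root is a vertex of the weight polytope, $\Sigma$ corresponds to the fixed points in the closure of $\bT W$. Hence $\Sigma$ is non-empty and $\phi$-stable. It suffices to show that it is not a single $\phi$-orbit.

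Suppose that it is. Using $\phi$ or $\phi^5$, we may list $\Sigma$ as $\delta_0,\ldots,\delta_{11}$ so that $\delta_i+\delta_{i+4}=\delta_{i+2}$ and $(\delta_0,\delta_5)=-1$. Some cocharacter of $\bT$ takes on $\delta_0,\ldots,\delta_3$ a positive multiple of the values $2,-1,1,1$. Its values on $\Sigma$ are the same multiple of
$$ 2,\,-1,\,1,\,1,\,-1,\,2,\,-2,\,1,\,-1,\,-1,\,1,\,-2. $$
Taking a limit of $W$, we obtain a point of $\cV$ whose non-zero Pl\"ucker coordinates are precisely those of weights $\delta_0$ and $\delta_5$. As $(\delta_0,\delta_5)=-1$, its Pl\"ucker vector has the form $c\,v_a\wedge v_b+c'\,v_{-a}\wedge v_e$ with four distinct indices and $cc'\neq 0$. Such a vector is not decomposable, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:3D4}
Theorem~$\ref{thm:zero}(3)$ holds.
\end{lemma}

\begin{proof}
Let $\cX_0:=\{(x,h)\in\cX:x\in O\}$. By Lemma~\ref{lemma:orbit}, the projection $\cX_0\to\cV$ is injective, so Lemma~\ref{lemma:inject} applies to $\cX_0$. Moreover, $\cX_0$ contains the whole fibre of $\cX$ above $1\in\bH$, which meets every component of $\cX$. Thus $\cX$ is irreducible, and so is $\cZ$ by Lemma~\ref{lemma:lang}.

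Since $\bK$ and $F(\bK)$ lie in $\bH$, the group $\bK$ acts freely on $\cZ$ by right multiplication, commuting with $S$. By Rosenlicht's theorem, $k(\cZ)^{\bK}$ has transcendence degree $9-8=1$ and separates the orbits in general position. Let $Z$ be the curve with this function field. If $S$ acted trivially on $Z$, then it would stabilise a coset $\gamma\bK$, and so lie in the soluble group $\gamma\bK\gamma^{-1}$. Hence $S$ acts faithfully. Finally, $k(Z/S_0)$ embeds in $k(\cZ)^{S_0}=k(\cX_0)$, so the cover $Z/S_0\to Z/S$ has genus $0$ and monodromy group $S$.
\end{proof}

\section{Proof of Theorem \ref{thm:hurwitz}}
\label{s:hurwitz}

Let $T$ act faithfully on $Z$. Since $T$ is insoluble and does not embed in $\PGL_2(k)$, we have $g(Z)\geq 2$. Thus $\mu>0$, and we may assume that $\mu<1/42$. Let $I$ be given by Lemma~\ref{lemma:small}. If $|I|\leq q^{d+6}$, then $\mu\geq\frac15q^{-3d/2-9}\geq q^{-3d/2-12}$. Otherwise Lemma~\ref{lemma:inertia} applies. This proves (1).

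For (2), choose $a$ coprime to $d$ with $d/2-2\leq a<d/2$, and let $f$, $G$ and $Z$ be as in Lemma~\ref{lemma:trinomial}. Since $|G|\leq q|\PSL_d(q)|$, it suffices to prove the following.

\begin{lemma}
The action of $G$ on $Z$ has $\mu\leq q^{-3d/2+5}$.
\end{lemma}

\begin{proof}
Let $b:=d-a$, so that $N-N_a=q^aN_b$. Since $df/f=dx/x$, the only branch points are $0$ and $\infty$. The inertia group above $0$ is tame of order $N$. The inertia group $I$ above $\infty$ has two orbits on points, of lengths $N_a$ and $q^aN_b$. As $P$ is a normal Sylow $p$-subgroup of $I$, it follows that $o(P)=N_a+N_b$.

By (\ref{eqn:RH}), the permutation module of $I$ has Swan conductor $2N-2-(N-1)-(N-2)=1$. By Artin's theorem, $P$ acts non-trivially on exactly one irreducible summand $V$, and
$$ \dim V=N-N_a-N_b=(q^a-1)N_b. $$
Now $P$ is faithful on $V$, so $C_V(I_i)=0$ for each non-trivial normal subgroup $I_i$ with $i\geq 1$. Hence $1=\Sw(V)\geq\sigma_\infty\dim V$. By (\ref{eqn:mu}),
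$$ \mu<\frac{1}{\dim V}-\frac1N=\frac{N_a+N_b}{N(q^a-1)N_b}\leq\frac{2}{N(q^a-1)}\leq 4q^{1-d-a}\leq q^{-3d/2+5}. $$
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{s:main}

Let $Z$ be the Galois closure of $f$, let $\Omega$ be the set on which $G$ acts, and let $T_1$ be a simple factor of the socle of $G$. Let $s$ be the least length of an orbit of a point stabiliser $G_\omega$ on $\Omega\setminus\{\omega\}$, and define
$$ R:=t^3d^2q^{3d/2+16}. $$

\begin{lemma}
\label{lemma:gs}
$g+s>n/R$.
\end{lemma}

\begin{proof}
Let $D:=C_G(T_1)$. Then $T_1$ acts faithfully on $Z/D$, so the Riemann--Hurwitz formula and Theorem~\ref{thm:hurwitz} give
$$ 2g(Z)-2\geq|D|\,(2g(Z/D)-2)\geq|D||T|\,q^{-3d/2-12}. $$
Since $|G|\leq t|D||\Aut(T)|$, it follows from (\ref{eqn:orders}) that $\mu\geq q^{-3d/2-14}/t$. Also $G\leq\Aut(T)\wr S_t$, so
$$ 2\log_2|G|\leq 2t^2(d^2+1)\log_2q\leq t^2d^2q^2. $$
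Now apply Lemma~\ref{lemma:base}.
\end{proof}

By the O'Nan--Scott theorem \cite{LPS}, one of the following holds.
\begin{enumerate}
\item[(a)] $\Omega=\Delta^t$ and $G\leq G_1\wr S_t$ in product action, where $t\geq 1$ and $G_1$ is almost simple with socle $T$ and primitive on $\Delta$.
\item[(b)] $G$ is of diagonal or twisted wreath type, or is a product action of a group of diagonal type, and $n\geq|T|^{t/2}$.
\end{enumerate}
Define an integer $j$ as follows. In case (a), let $j:=r$ if $\Delta$ has type (S1) with $r\leq 3$, let $j:=2$ if it has type (S2) with $r=1$, and let $j:=1$ if it has type (S3). In all other cases, including (b), let $j:=4$. Let $w:=jt$. If $w\leq 2$, then $(T,\Delta,t)$ is listed in Table~\ref{tab:actions}, so we assume that $w\geq 3$.

\begin{lemma}
\label{lemma:n}
$n\geq q^{w(d-8)}$.
\end{lemma}

\begin{proof}
By (\ref{eqn:orders}), $|T|^{1/4}\geq q^{4(d-8)}$. This settles case (b), and also case (a) unless $G_1$ has a subspace action. For subspace actions we need $|\Delta|\geq q^{j(d-8)}$. If $j\leq 3$, then this is immediate from (\ref{eqn:degrees}). If $j=4$, then, as the exponents in (\ref{eqn:degrees}) are concave in $r$, we need only check the ends of the range. For (S1), the values at $r=4$ and $r=d/2$ are $4d-30$ and $d^2/8-d/4-4$. For (S2), those at $r=2$ and $r=d/2$ are $4d-12$ and $d^2/4$. Each is at least $4(d-8)$.
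\end{proof}

\begin{lemma}
\label{lemma:s}
$s\leq tq^{2d}$, and if $w=3$, then $s\leq tq^{d+1}$.
\end{lemma}

\begin{proof}
The long root elements of $T$ are transvections or Siegel transformations. Each is specified by two vectors of $M$, so there are at most $q^{2d}$ of them. They generate $T$ and are permuted by $\Aut(T)$. Since the socle of $G$ is transitive, some long root element $x$ of a simple factor moves $\omega$. The $G_\omega$-orbit of $\omega^x$ lies in $\{\omega^{x'}:x'\in x^G\}$, so $s\leq|x^G|\leq tq^{2d}$.

Let $w=3$. If $(j,t)=(1,3)$, then $|\Delta|\leq q^d$, and $G_\omega$ permutes the $3(|\Delta|-1)$ points that differ from $\omega$ in exactly one coordinate.

Otherwise $(j,t)=(3,1)$, and by duality we may assume that $\omega$ is a $3$-space $U$. At most $q^3\cdot q^{d-2}$ of the $3$-spaces of $M$ meet $U$ in a $2$-space, so it suffices to find an element of $T$ that moves $U$ and fixes a hyperplane of $U$ pointwise. If $T$ is not orthogonal, then any transvection in $T$ that moves $U$ will do. If $T$ is orthogonal, then choose singular vectors $v'\in U^\perp\setminus U$ and $v\in(v')^\perp\setminus U^\perp$; this is possible because both $U^\perp$ and $(v')^\perp$ are spanned by singular vectors. The corresponding Siegel transformation maps $u\in U$ to $u+(u,v)v'$, as required.
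\end{proof}

Since $d\geq 150$, we have $d^2\leq 2^{d/10}$, and hence $R\leq w^3q^{8d/5+16}$. We claim that
\begin{equation}
\label{eqn:final}
2sR\leq n\qquad\text{and}\qquad 2R\leq n^{2/3}.
\end{equation}
By Lemmas~\ref{lemma:n} and~\ref{lemma:s}, it suffices to verify that
\begin{align*}
2w^4q^{13d/5+17}&\leq q^{w(d-8)} &&\text{for } w=3,\\
2w^4q^{18d/5+16}&\leq q^{w(d-8)} &&\text{for } w\geq 4,\\
2w^3q^{8d/5+16}&\leq q^{2w(d-8)/3} &&\text{for } w\geq 3.
\end{align*}
The ratio of the right side to the left increases with $w$, so we need only consider the least $w$ in each line. The coefficients are then at most $q^8$, $q^9$ and $q^6$, and the inequalities hold provided that $2d/5$ is at least $49$, $57$ and $38$, respectively. This proves (\ref{eqn:final}). By Lemma~\ref{lemma:gs},
$$ g>n/R-s\geq n/(2R)\geq n^{1/3}, $$
and Theorem~\ref{thm:main} follows.\qed

\end{document}
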